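\documentclass[a4paper,12pt,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eins}{\mathbf{1}}

\begin{document}

\title{A short proof of the quasi-Hadamard differentiability of general risk functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kr\"atschmer, Schied and Z\"ahle that the statistical functional of a law-invariant coherent risk measure is quasi-Hadamard differentiable. Their proof differentiates all distortion functionals in the Kusuoka representation uniformly. We show that it is enough to differentiate one of them, because concavity bounds all the others by their tangents. The argument uses only compactness and dominated convergence. It needs no smoothness of the distribution function, admits all directions in the weighted c\`adl\`ag space, and shows that the derivative is always a maximum over the optimal distortion functions.
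\end{abstract}

\section{Introduction}\label{intro}

Consider a financial position with random profit $X$, whose risk is measured by a law-invariant coherent risk measure $\rho$. The number $\rho(X)$ is then a function $\cR_\rho(F_X)$ of the distribution function of $X$, and one usually estimates it by inserting an estimator $\widehat F_n$ of $F_X$ into $\cR_\rho$. A limit theorem for $\widehat F_n$ carries over to $\cR_\rho(\widehat F_n)$ as soon as $\cR_\rho$ has a derivative of the right kind. Beutner and Z\"ahle \cite{BZ10} introduced \emph{quasi-Hadamard differentiability} for this purpose. Here only the perturbations of $F_X$, and not $F_X$ itself, need to have a finite weighted sup-norm.

Kr\"atschmer, Schied and Z\"ahle \cite[Theorem 2.4]{KSZ} established this property for general $\rho$. Their starting point is the Kusuoka representation \cite{Kus,BK}
\begin{equation}\label{distortion}
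 \cR_\rho=\sup_{g\in\cG_\rho}\cR_g,\qquad
 \cR_g(F):=\int_{-\infty}^0 g(F(x))\,dx-\int_0^\infty\big(1-g(F(x))\big)\,dx,
\end{equation}
in which $\cG_\rho$ is a compact set of concave distortion functions. Most of their work goes into differentiating $\cR_g$ \emph{uniformly in $g$}. They cut the distribution function into smooth pieces, truncate $g'$ near $0$ and $1$, pass to quantile functions, apply the Hadamard differentiability of the quantile map, and then remove the truncation. A chain rule and the Hadamard differentiability of the supremum \cite{Roe} finish the proof.

Our goal is to prove the theorem without any of these steps. The point is that uniform differentiability is more than one needs. To bound a supremum from above one has to control every $g$, but only from above, and a concave function lies below its tangents. To bound a supremum from below, a single well-chosen $g$ is enough. Compactness provides a $g$ for which the two bounds agree. The resulting statement is somewhat stronger than the original one, and it includes the result on distortion risk measures that is proved separately in \cite[Theorem 2.7]{KSZ}.

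Several ingredients have precedents. Comparing a supremum with its exact and approximate maximizers is the classical method of Danskin \cite{Dan}; see also \cite{Roe,CCR}, and \cite{GKS} for related limit theorems for risk measures. Concavity of risk measures as functions of the distribution is studied in \cite{AS}. Our integrable majorant is the one used in \cite{KSZ}. The convergence of derivatives of concave functions \cite[Theorem 24.5]{Roc} also enters in \cite[Lemma 4.1]{KSZ}, and we repeat its short proof. Attainment in dual representations under continuity assumptions on $\rho$ is well known \cite{JST,Sha}, and Lemma \ref{continuity} is an elementary instance of it. Finally, differentiability without smoothness of the distribution function is known for distortion risk measures \cite[Theorem 2.7]{KSZ}, in a uniform version for Average Value at Risk \cite[Proposition 4.1]{BZ16}, and for expectiles \cite{KZ}. For general $\rho$ we know of no earlier proof other than that of \cite{KSZ}.

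The main result is Theorem \ref{main}, and Section \ref{illustration} illustrates its assumptions. Section \ref{applications} records the consequences for plug-in estimators. The whole proof of the theorem is in Section \ref{proofs}.

\section{Main results}\label{results}

We work on an atomless probability space $(\Omega,\mathcal F,\pr)$ and with a linear space $\cX$ such that $L^\infty\subset\cX\subset L^1$. A \emph{coherent risk measure} is a sublinear, nonincreasing map $\rho:\cX\to\R$ with $\rho(X+c)=\rho(X)-c$ for $c\in\R$. It is \emph{law-invariant} if $\rho(X)$ depends only on the distribution function $F_X$. In that case we write $\F_\cX:=\{F_X:X\in\cX\}$ and $\cR_\rho(F_X):=\rho(X)$, and we put
\[
 g_\rho(t):=\rho(-\eins_A)\qquad\text{for any event $A$ with }\pr[A]=t\in[0,1].
\]
A \emph{concave distortion function} is a nondecreasing concave map $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. Its right derivative is denoted by $g'$. Since $g(t)\ge t$, formula (\ref{distortion}) defines $\rho_g(X):=\cR_g(F_X)\in(-\infty,\infty]$ for every $X\in L^1$.

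\begin{assumption}\label{ass rho}
The space $\cX$ is closed under pointwise maxima and minima, $\rho$ is a law-invariant coherent risk measure on $\cX$, and
\begin{itemize}
 \item[(a)] $\rho(-(X-k)^+)\to0$ as $k\to\infty$ for every nonnegative $X\in\cX$;
 \item[(b)] $g_\rho(t)\to0$ as $t\downarrow0$.
\end{itemize}
\end{assumption}

This is Assumption 2.1 of \cite{KSZ}. The derivative will be expressed through the following form of the Kusuoka representation, due to Belomestny and Kr\"atschmer \cite[Proposition 5.1]{BK}.

\begin{theorem}\label{kusuoka}
Under Assumption \ref{ass rho} there is a set $\cG_\rho$ of continuous concave distortion functions that is compact for the uniform metric and satisfies $\rho(X)=\sup_{g\in\cG_\rho}\rho_g(X)$ for all $X\in\cX$.
\end{theorem}

From now on $\cG_\rho$ is \emph{any} set with these properties. In particular it may be the set from \cite[Theorem 2.2]{KSZ}, whose further properties we do not use. Fix $F_0\in\F_\cX$ and define, for $\varepsilon>0$,
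\begin{align*}
 \cG_\rho(F_0,\varepsilon)&:=\{g\in\cG_\rho:\cR_g(F_0)\ge\cR_\rho(F_0)-\varepsilon\},\\
 \cG_\rho(F_0)&:=\{g\in\cG_\rho:\cR_g(F_0)=\cR_\rho(F_0)\}.
\end{align*}
Let $I$ be the open interval with endpoints $\inf\{x:F_0(x)>0\}$ and $\inf\{x:F_0(x)=1\}$, so that $0<F_0<1$ on $I$. Fix also a continuous weight function $\phi:\R\to[1,\infty)$. We write $D_{\phi,F_0}$ for the space of c\`adl\`ag functions $v$ on $\R$ that vanish outside the closure of $I$ and satisfy $\|v\|_\phi:=\sup_x|v(x)|\phi(x)<\infty$.

\begin{assumption}\label{ass F}
The following two conditions hold:
\begin{itemize}
 \item[(a)] Each $g\in\cG_\rho(F_0)$ is differentiable at $F_0(x)$ for Lebesgue-almost every $x\in I$.
 \item[(b)] For some $\gamma\in(0,1)$, the function
 \[
  m(x):=\frac{g_\rho(\gamma F_0(x))}{\gamma F_0(x)\,\phi(x)},\qquad x\in I,
 \]
 has a finite integral $K:=\int_I m(x)\,dx$.
\end{itemize}
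\end{assumption}

Let $C\subset D_{\phi,F_0}$. Following \cite{BZ10,KSZ}, we call $\cR_\rho$ \emph{quasi-Hadamard differentiable at $F_0$ tangentially to $C\langle D_{\phi,F_0}\rangle$} if there is a $\|\cdot\|_\phi$-continuous map $\dot\cR_{\rho,F_0}:C\to\R$ such that
\begin{equation}\label{quotient}
 Q_n:=\frac{\cR_\rho(F_0+h_nv_n)-\cR_\rho(F_0)}{h_n}\ \longrightarrow\ \dot\cR_{\rho,F_0}(v)
\end{equation}
whenever $v\in C$, $v_n\in D_{\phi,F_0}$ and $h_n>0$ satisfy $\|v_n-v\|_\phi\to0$, $h_n\to0$ and $F_0+h_nv_n\in\F_\cX$ for all $n$. The derivative need not be linear. It will be built from the linear functionals
\[
 L_g(v):=\int_I g'(F_0(x))\,v(x)\,dx,\qquad g\in\cG_\rho,\ v\in D_{\phi,F_0}.
\]

\begin{theorem}\label{main}
Under Assumptions \ref{ass rho} and \ref{ass F}, the set $\cG_\rho(F_0)$ is nonempty and $\cR_\rho$ is quasi-Hadamard differentiable at $F_0$ tangentially to $D_{\phi,F_0}\langle D_{\phi,F_0}\rangle$. The derivative is
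\begin{equation}\label{derivative}
 \dot\cR_{\rho,F_0}(v)\,=\,\lim_{\varepsilon\downarrow0}\,\sup_{g\in\cG_\rho(F_0,\varepsilon)}L_g(v)\,=\,\max_{g\in\cG_\rho(F_0)}L_g(v),\qquad v\in D_{\phi,F_0}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{main proof}.

\begin{remark}\label{comparison}
Theorem \ref{main} contains all of \cite[Theorem 2.4]{KSZ}. Condition (b) of Assumption \ref{ass F} is the same there. In place of (a), it is assumed there that $F_0$ is continuously differentiable with positive derivative on $I$ outside a finite set. Then $F_0$ is injective on $I$. A concave function fails to be differentiable at only countably many points, so (a) follows. Moreover, the directions in \cite{KSZ} are restricted to the subspace $C_{\phi,F_0}$ of those $v\in D_{\phi,F_0}$ that jump in $I$ only where $F_0$ does. The nonemptiness of $\cG_\rho(F_0)$ and the second formula in (\ref{derivative}) are obtained there under the additional condition
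\begin{equation}\label{extra}
 \int_{-\infty}^0g_\rho(\delta F_0(x))\,dx<\infty\qquad\text{for some }\delta\in(0,1),
\end{equation}
which we do not need.
\end{remark}

\begin{remark}
Let $g$ be a continuous concave distortion function, and let $\rho=\rho_g$ be the distortion risk measure on the vector lattice of all $X$ with $\int_0^\infty g(1-F_{|X|}(x))\,dx<\infty$. Then $g_\rho=g$, and $\rho(-(X-k)^+)=\int_k^\infty g(1-F_X(x))\,dx\to0$ for $X\ge0$. So Assumption \ref{ass rho} holds, and we may take $\cG_\rho=\{g\}$. Assumption \ref{ass F} is now exactly Assumption 2.6 of \cite{KSZ}. Hence \cite[Theorem 2.7]{KSZ} is also a special case of Theorem \ref{main}.
\end{remark}

\subsection{Illustration of Assumption \ref{ass F}}\label{illustration}

\begin{example}
Condition (a) cannot simply be omitted. Take $\cG_\rho=\{g\}$ with $g(t)=2t\wedge1$, which gives Average Value at Risk at level $1/2$. Let $F_0$ be the distribution function of a Bernoulli variable with mean $q\in(0,1)$. Then (b) holds with $\phi=1$, and (a) holds if and only if $q\ne1/2$. For $q=1/2$ and $v_n=v=-\eins_{[0,1)}$ we have $Q_n=-2$, whereas $L_g(v)=0$.
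\end{example}

\begin{example}
Condition (\ref{extra}) does not follow from the other assumptions. Consider the risk measure $\rho(X)=-\ex[X]+\|(X-\ex[X])^-\|_2$ on $L^2$, which satisfies Assumption \ref{ass rho}. Here $g_\rho(t)=t+(1-t)\sqrt t$ lies between $\sqrt t$ and $2\sqrt t$. Let $F_0(x)=e^2(|x|\log|x|)^{-2}$ for $x\le-e$, and $F_0(x)=1$ otherwise. This distribution has a finite second moment, and Assumption \ref{ass F} holds with $\phi(x)=(1+|x|)^3$. But (\ref{extra}) fails, since $\int_{-\infty}^0\sqrt{F_0(x)}\,dx=\infty$.
\end{example}

\section{Application to statistical inference}\label{applications}

The weak and strong limit theorems of \cite[Section 3]{KSZ} have the following counterparts under our assumptions; for strong laws see also \cite{Zae}. Convergence in distribution is meant in the sense of \cite{VW}, so that the estimators need not be measurable.

\begin{corollary}
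Suppose that Assumptions \ref{ass rho} and \ref{ass F} hold. Let $r_n>0$, and let $\widehat F_n:\Omega\to\F_\cX$ be maps such that $\widehat F_n-F_0$ takes values in $D_{\phi,F_0}$.
\begin{itemize}
 \item[(i)] If $r_n\to\infty$ and $r_n(\widehat F_n-F_0)$ converges in distribution to a separable Borel random element $B$ of $(D_{\phi,F_0},\|\cdot\|_\phi)$, then
 \[
  r_n\big(\cR_\rho(\widehat F_n)-\cR_\rho(F_0)\big)\ \stackrel{\sf d}{\longrightarrow}\ \max_{g\in\cG_\rho(F_0)}L_g(B).
 \]
 \item[(ii)] If $r_n\|\widehat F_n-F_0\|_\phi\to0$ almost surely, then $r_n(\cR_\rho(\widehat F_n)-\cR_\rho(F_0))\to0$ almost surely. This part does not require Assumption \ref{ass F}\,(a).
\end{itemize}
\end{corollary}

\begin{proof}
(i) Put $T_n(u):=r_n(\cR_\rho(F_0+u/r_n)-\cR_\rho(F_0))$ for those $u\in D_{\phi,F_0}$ with $F_0+u/r_n\in\F_\cX$. By Theorem \ref{main}, $T_n(u_n)\to\dot\cR_{\rho,F_0}(u)$ whenever $u_n$ lies in the domain of $T_n$ and $u_n\to u$. The extended continuous mapping theorem \cite[Theorem 1.11.1]{VW} states that maps with this property preserve convergence in distribution to a separable Borel limit.

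(ii) Integrate the second inequality in (\ref{majorant}) below and take suprema over $g$. This gives $|\cR_\rho(\widehat F_n)-\cR_\rho(F_0)|\le K\|\widehat F_n-F_0\|_\phi$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Auxiliary lemma}

\begin{lemma}\label{continuity}
Under Assumption \ref{ass rho}, the map $g\mapsto\cR_g(F)$ is finite and continuous on $\cG_\rho$ for every $F\in\F_\cX$.
\end{lemma}

\begin{proof}
Let $X\in\cX$ have distribution function $F$, and let $k>0$. For all $g\in\cG_\rho$,
\begin{align*}
 0&\le\int_{-\infty}^{-k}g(F(x))\,dx=\rho_g\big(-(X^--k)^+\big)\le\rho\big(-(X^--k)^+\big),\\
 0&\le\int_k^\infty\big(1-g(F(x))\big)\,dx\le\int_k^\infty\big(1-F(x)\big)\,dx.
\end{align*}
The right-hand sides are finite and independent of $g$. They tend to $0$ as $k\to\infty$, by Assumption \ref{ass rho}\,(a) and because $X\in L^1$. So $\cR_g(F)$ is the limit, uniformly in $g$, of $\int_{-k}^kg(F(x))\,dx-k$, and this expression is continuous in $g$.
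\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{main proof}

Every $g\in\cG_\rho$ satisfies $g\le g_\rho$, because $g(\pr[A])=\rho_g(-\eins_A)\le\rho(-\eins_A)$. The slope of a chord of a concave function is nonincreasing in each endpoint. Hence, for $t\in(0,1)$ and $s\in[0,1]\setminus\{t\}$,
\[
 0\,\le\,\frac{g(s)-g(t)}{s-t}\,\le\,\frac{g(t)}{t}\,\le\,\frac{g(\gamma t)}{\gamma t}\,\le\,\frac{g_\rho(\gamma t)}{\gamma t},
\]
and the same bounds hold for $g'(t)$. Taking $t=F_0(x)$, we obtain on $I$
\begin{equation}\label{majorant}
 |g'(F_0)\,u|\le\|u\|_\phi\,m,\qquad |g(F_0+u)-g(F_0)|\le\|u\|_\phi\,m
\end{equation}
for $u\in D_{\phi,F_0}$, provided in the second case that $F_0+u\in\F_\cX$. In particular $|L_g(u)|\le K\|u\|_\phi$. Therefore
\[
 S_\varepsilon(u):=\sup_{g\in\cG_\rho(F_0,\varepsilon)}L_g(u)\qquad\text{and the monotone limit}\qquad S(u):=\lim_{\varepsilon\downarrow0}S_\varepsilon(u)
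\]
are finite and $K$-Lipschitz in $u$.

Fix $v\in D_{\phi,F_0}$, let $v_n$, $h_n$ and $Q_n$ be as in (\ref{quotient}), and put $F_n:=F_0+h_nv_n$. Since $F_n=F_0$ outside the closure of $I$,
\begin{equation}\label{increment}
 \cR_g(F_n)-\cR_g(F_0)=\int_I\big(g(F_n(x))-g(F_0(x))\big)\,dx,\qquad g\in\cG_\rho.
\end{equation}
We will find $g_*\in\cG_\rho(F_0)$ such that
\[
 \limsup_{n\to\infty}Q_n\ \le\ S(v)\ =\ L_{g_*}(v)\ \le\ \liminf_{n\to\infty}Q_n.
\]
The three relations are proved in Steps 1--3.

\medskip
\emph{Step 1: the upper bound.} By concavity, $g(s)-g(t)\le g'(t)(s-t)$ for $t\in(0,1)$ and $s\in[0,1]$. So (\ref{increment}) gives
\[
 \frac{\cR_g(F_n)-\cR_\rho(F_0)}{h_n}\ \le\ L_g(v_n)-\frac{\cR_\rho(F_0)-\cR_g(F_0)}{h_n},\qquad g\in\cG_\rho.
\]
Take the supremum separately over $\cG_\rho(F_0,\varepsilon)$ and over its complement. This yields
\[
 Q_n\le\max\big\{S_\varepsilon(v_n),\ K\|v_n\|_\phi-\varepsilon/h_n\big\}.
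\]
The first entry tends to $S_\varepsilon(v)$ and the second to $-\infty$. Letting $\varepsilon\downarrow0$, we get $\limsup_nQ_n\le S(v)$.

\medskip
\emph{Step 2: the choice of $g_*$.} Pick $g_k\in\cG_\rho(F_0,1/k)$ with $L_{g_k}(v)\to S(v)$. By compactness we may pass to a subsequence that converges uniformly to some $g_*\in\cG_\rho$. Lemma \ref{continuity} shows that $g_*\in\cG_\rho(F_0)$. For $t\in(0,1)$ and small $\eta>0$, concavity gives
\[
 \frac{g_k(t+\eta)-g_k(t)}{\eta}\ \le\ g_k'(t)\ \le\ \frac{g_k(t)-g_k(t-\eta)}{\eta}.
\]
Letting $k\to\infty$ and then $\eta\downarrow0$, we see that $g_k'(t)\to g_*'(t)$ wherever $g_*$ is differentiable. By Assumption \ref{ass F}\,(a), this applies to $t=F_0(x)$ for almost every $x\in I$. Dominated convergence, justified by (\ref{majorant}), gives $S(v)=\lim_kL_{g_k}(v)=L_{g_*}(v)$. Every $g\in\cG_\rho(F_0)$ belongs to all the sets $\cG_\rho(F_0,\varepsilon)$ and so satisfies $L_g(v)\le S(v)$. Thus $S(v)=\max_{g\in\cG_\rho(F_0)}L_g(v)$.

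\medskip
\emph{Step 3: the lower bound.} We have $\cR_\rho(F_n)\ge\cR_{g_*}(F_n)$ and $\cR_\rho(F_0)=\cR_{g_*}(F_0)$. By (\ref{increment}),
\[
 Q_n\ \ge\ \int_I\frac{g_*\big(F_0(x)+h_nv_n(x)\big)-g_*\big(F_0(x)\big)}{h_n}\,dx.
\]
The integrand converges to $g_*'(F_0(x))\,v(x)$ for almost every $x\in I$, again by Assumption \ref{ass F}\,(a). By (\ref{majorant}), its absolute value is at most $m(x)\sup_n\|v_n\|_\phi$. Dominated convergence gives $\liminf_nQ_n\ge L_{g_*}(v)$.

\medskip
Hence $Q_n\to S(v)$. The map $S$ is continuous, and by Step 2 it equals both expressions in (\ref{derivative}). This proves Theorem \ref{main}.\qed

\end{document}
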